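# A convolution proof of the regularity theorem for broken quasilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Shahgholian proved that solutions of $\operatorname{div}(a_+\nabla u^+-a_-\nabla u^-)=\operatorname{div}f$ with Hölder data are Lipschitz, and that their nodal sets are $C^{1,\alpha}$ near nondegenerate points. We derive this theorem from one convolution identity for the flux, using Young's inequality and geometric series. The same identity gives their structure theorem for degenerate points.

## 1. Statements and previous work

Let $n\ge2$, $0<\lambda,\alpha<1$ and $\omega>0$. On the unit ball $B_1\subset\mathbb R^n$, let the scalar functions $a_\pm$ and the vector field $f$ satisfy
$$\lambda\le a_\pm\le\lambda^{-1},\qquad |f|\le\lambda^{-1},\qquad [a_\pm]_\alpha,\ [f]_\alpha\le\omega,$$
where $[\cdot]_\alpha$ is the Hölder seminorm. Put $A(x,t)=a_+(x)$ for $t>0$ and $A(x,t)=a_-(x)$ for $t\le0$. Throughout, $u\in W^{1,2}_{\rm loc}(B_1)$ is a weak solution of
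$$\operatorname{div}F=\operatorname{div}f,\qquad F:=A(x,u)\nabla u. \tag{1}$$
We call $F$ the flux. Once $u$ is known to be continuous, we write
$$\Gamma=\{u=0\},\qquad \delta(z)=\limsup_{x\to z}\frac{|u(x)|}{|x-z|}\quad(z\in\Gamma).$$

The following is the main theorem of Kim, Lee and Shahgholian [1, Theorem 2.1], with the regularity of $F$ and the dependence on $\delta$ made explicit.

**Theorem 1.** *Let $|u|\le1$ and $0<\tau<1$. There are $c,C>0$, depending only on $n,\lambda,\omega,\alpha,\tau$, such that the following hold.*

*(i) The flux has a continuous representative, and*
$$\|F\|_{C^{0,\alpha}(B_\tau)}+\|\nabla u\|_{L^\infty(B_\tau)}\le C.$$

*(ii) Let $z\in\Gamma\cap B_\tau$ have $\delta=\delta(z)>0$, and put $\rho=c\,\delta^{1/\alpha}$. In $B_\rho(z)$, the set $\Gamma$ is a $C^{1,\alpha}$ graph separating $\{u>0\}$ from $\{u<0\}$. Its unit normal pointing into $\{u>0\}$ is $\nu=F/|F|$, and*
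$$|\nu(x)-\nu(y)|\le C\delta^{-1}|x-y|^\alpha\qquad (x,y\in\Gamma\cap B_\rho(z)).$$

The estimates in [1] are carried out in $B_{1/2}$, and the statement of (ii) there leaves the dependence on the distance to $\partial B_1$ implicit. That dependence is necessary; see Section 6.

We also reprove the structure theorem [1, Theorem 2.2(i)]. Let $\mathcal S$ be the set of $z\in\Gamma$ at which $\delta(z)=0$ and $u$ does not vanish to infinite order.

**Theorem 2.** *Let $f=0$. Then $\mathcal S=\bigcup_{j=0}^{n-2}\mathcal M^j$, where $\mathcal M^j$ lies in a countable union of $j$-dimensional $C^{1,\alpha}$ manifolds. In particular, $\dim_{\mathcal H}\mathcal S\le n-2$.*

The measure bound for $C^{1,1}$ coefficients [1, Theorem 2.2(ii)] and the results on breaks of positive order [1, Section 3] are separate statements and are not treated here.

### Previous proofs

For $f=0$, Lipschitz regularity and regularity of the nondegenerate free boundary were proved in [2]. That paper uses the Alt–Caffarelli–Friedman monotonicity formula and ideas of Andersson and Mikayelyan [4].

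The proof in [1] begins with De Giorgi's theorem and a blow-up argument. It continues with an iteration giving a BMO estimate, the John–Nirenberg inequality, a second iteration giving pointwise $C^{1,\beta}$ estimates, and Schauder theory in each phase.

The most direct earlier proof that I know is due to S. Kim [3]. It also covers Dini coefficients and proportional matrices $a_\pm$. At each point, Kim constructs affine approximations by harmonic replacement and induction over scales, with smallness parameters chosen to control the accumulated slopes. He upgrades these approximations by linear $L^\infty$ and $W^{1,p}$ theory, and compares them at different points. A further iteration handles degenerate points. Continuity of the corrected gradient $F/a_+$, and the $C^{1,\alpha}$ regularity of the manifolds in Theorem 2, already appear in [3].

### What is new

The contribution is the proof. Identity (4) below estimates each dyadic piece of $F$ directly, without reference to other scales. There are no approximating solutions to construct, no smallness conditions, and no compactness argument. Since we decompose the single field $F$, Theorem 1 also needs no comparison of approximations at different points. The only facts about elliptic equations used are Caccioppoli's inequality and the mean value property, applied to a Newtonian potential.

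The frozen function $v_z$ below comes from [1], and its use at points outside $\Gamma$ comes from [3]. Dyadic decompositions of Hölder functions and iterated weakly singular kernels are classical. Trudinger [5] proved linear Schauder estimates by mollification.

Sections 2–4 contain the whole proof of Theorem 1.

## 2. The identity

For any $z\in B_1$, put
$$v_z=a_+(z)u^+-a_-(z)u^-.$$
Then $\nabla v_z=A(z,u)\nabla u$ almost everywhere. Hence
$$|F(x)-\nabla v_z(x)|\le\frac{\omega}{\lambda}|x-z|^\alpha|F(x)|,\qquad \lambda|u|\le|v_z|\le\lambda^{-1}|u|. \tag{2}$$

Fix a radial $\eta\in C_c^\infty(B_1)$ with $\int\eta=1$. Write $\eta_r=r^{-n}\eta(\cdot/r)$, and define the smooth fields
$$D_r=(\eta_{r/2}-\eta_r)*F\qquad\text{on }B_{1-r}.$$

**Lemma 3.** *For $z\in B_{1-r}$ and every integer $j\ge0$,*
$$|\nabla^jD_r(z)|\le C_j\,r^{\alpha-j-n}\int_{B_r(z)}\big([f]_\alpha+|F|\big), \tag{3}$$
*where $C_j$ depends only on $j,n,\lambda,\omega$.*

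*Proof.* Let $\Phi$ be the Newtonian potential of $\eta_{1/2}-\eta$, so that $\Delta\Phi=\eta_{1/2}-\eta$. This density is radial and has integral zero. By the mean value property, $\Phi$ vanishes outside any ball centred at $0$ that contains the support of the density. Thus $\Phi\in C_c^\infty(B_1)$.

Define the matrix kernels
$$K=\nabla^2\Phi,\qquad L=(\Delta\Phi)I-\nabla^2\Phi,$$
and put $K_r=r^{-n}K(\cdot/r)$ and $L_r=r^{-n}L(\cdot/r)$. Then $D_r=K_r*F+L_r*F$.

The rows of $K_r$ are gradients of test functions, so convolution with $K_r$ annihilates the divergence-free field $F-f+f(z)$. The rows of $L_r$ are divergence-free, so convolution with $L_r$ annihilates $\nabla v_z$. Therefore, for each fixed $z$,
$$\boxed{\,D_r=K_r*\big(f-f(z)\big)+L_r*\big(F-\nabla v_z\big)\,}\qquad\text{on }B_{1-r}. \tag{4}$$

Keep $z$ fixed, differentiate (4) $j$ times, and then evaluate at $z$. The differentiated kernels are supported in $B_r$ and bounded by $C_jr^{-n-j}$. On $B_r(z)$ we have $|f-f(z)|\le[f]_\alpha r^\alpha$, and (2) gives $|F-\nabla v_z|\le\omega\lambda^{-1}r^\alpha|F|$. This proves (3). ∎

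Given $R\in(0,1)$, sums over $r$ will run over $r=R,R/2,R/4,\dots$. By telescoping,
$$F=\eta_R*F+\sum_rD_r \tag{5}$$
at every Lebesgue point of $F$ in $B_{1-R}$.

## 3. Proof of Theorem 1(i)

**The flux is bounded.** Put $m=\lfloor n/\alpha\rfloor+1$ and $R=(1-\tau)/(m+2)$. Define
$$g=(\omega+|F|)\mathbf 1_{B_{1-R}},\qquad \kappa=\sum_r r^{\alpha-n}\mathbf 1_{B_r}.$$
Testing (1) with $\zeta^2u$, where $\zeta$ is a cutoff equal to $1$ on $B_{1-R}$, gives Caccioppoli's inequality $\int_{B_{1-R}}|\nabla u|^2\le C$. Hence $\|g\|_{L^1}\le C$.

By (5), and (3) with $j=0$,
$$g\le C\,\kappa*g\qquad\text{a.e. in }B_{1-2R}.$$
Here the term $r=R$ of $\kappa$ also accounts for $\omega+|\eta_R*F|$. Since $\kappa$ vanishes outside $B_R$, applying this inequality $m$ times gives
$$g\le C^m\,\underbrace{\kappa*\dots*\kappa}_{m}*g\qquad\text{a.e. in }B_{1-(m+1)R}=B_{\tau+R}.$$
For $p=m/(m-1)$ we have $\|\kappa\|_{L^p}\le C\sum_r r^{\alpha-n/m}\le C$, because $m>n/\alpha$. Since $m(1-1/p)=1$, Young's convolution inequality yields
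$$\|g\|_{L^\infty(B_{\tau+R})}\le C^m\|\kappa\|_{L^p}^m\|g\|_{L^1}\le C.$$
As $|\nabla u|\le|F|/\lambda$, this proves the Lipschitz estimate.

**The flux is Hölder continuous.** Inserting this bound into (3) gives
$$|D_r|+r|\nabla D_r|\le Cr^\alpha\qquad\text{on }B_\tau.$$
Also $|\nabla(\eta_R*F)|\le C$ there. So (5) converges uniformly on $B_\tau$ and defines a continuous representative of $F$. For $x,y\in B_\tau$ and $h=|x-y|$,
$$|F(x)-F(y)|\le Ch+C\sum_{r>h}r^{\alpha-1}h+C\sum_{r\le h}r^\alpha\le Ch^\alpha. \qquad∎$$

## 4. Proof of Theorem 1(ii)

Apply (i) on $B=B_{(1+\tau)/2}$. For $y\in B$, (2) gives $|\nabla v_y(x)-F(y)|\le C|x-y|^\alpha$ for almost every $x\in B$. If $y\in\Gamma$, then $v_y(y)=0$, so integration gives
$$|v_y(x)-F(y)\cdot(x-y)|\le C|x-y|^{1+\alpha}\qquad(x\in B,\ y\in\Gamma\cap B). \tag{6}$$
Together with the second part of (2), this shows that
$$\lambda\,\delta(y)\le|F(y)|\le\lambda^{-1}\delta(y)\qquad(y\in\Gamma\cap B). \tag{7}$$

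Put $\mu=|F(z)|$, so that $\lambda\delta\le\mu\le C$. If $c$ is small and $\rho=c\,\delta^{1/\alpha}$, then
$$B_{2\rho}(z)\subset B,\qquad |F-F(z)|\le\mu/2\quad\text{on }B_{2\rho}(z).$$
Choose orthonormal coordinates $x=(x',x_n)$ centred at $z$, with $F(z)=(0,\mu)$. For every unit vector $\xi$ with $\xi_n\ge|\xi'|$,
$$\partial_\xi u=\frac{F\cdot\xi}{A(x,u)}\ge\lambda\mu\Big(\frac1{\sqrt2}-\frac12\Big)>0\qquad\text{a.e. in }B_{2\rho}(z).$$
This uniform bound survives mollification. So $u$ is strictly increasing on every segment in $B_{2\rho}(z)$ with such a direction.

Since $u(z)=0$, it follows that $u(x',-\rho)<0<u(x',\rho)$ whenever $|x'|<\rho$. Thus $u(x',\cdot)$ has exactly one zero $\gamma(x')$ in $(-\rho,\rho)$, and it is positive above this zero and negative below it. No two zeros are joined by a segment with one of the directions $\xi$, so $\gamma$ is $1$-Lipschitz.

For $x,y$ on the graph of $\gamma$ we have $v_y(x)=0$. Writing $F=(F',F_n)$, (6) becomes
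$$\big|F'(y)\cdot(x'-y')+F_n(y)\big(\gamma(x')-\gamma(y')\big)\big|\le C|x'-y'|^{1+\alpha}.$$
Since $F_n\ge\mu/2$, the function $\gamma$ is differentiable, with $\nabla\gamma(y')=-F'(y)/F_n(y)$. Hence $\gamma\in C^{1,\alpha}$, and its upward unit normal is $\nu=F/|F|$. Finally,
$$|\nu(x)-\nu(y)|\le\frac{2|F(x)-F(y)|}{|F(x)|}\le C\delta^{-1}|x-y|^\alpha. \qquad∎$$

## 5. Proof of Theorem 2

In this section $f=0$, and constants may depend on $u$ and on the base point. The hypothesis $|u|\le1$ was used above only to make the bound on $\|g\|_{L^1}$ uniform. So $F$ is locally $C^{0,\alpha}$, and (7) holds on $\Gamma$, for every weak solution.

We first obtain an expansion of the type introduced by Bers [6], by subtracting Taylor polynomials in (5).

**Lemma 4.** *Let $z\in B_1$ and $s\ge0$, and suppose that $t=s+\alpha$ is not an integer. If $F(z+x)=O(|x|^s)$ as $x\to0$, then*
$$F(z+x)=Q(x)+O(|x|^{t})$$
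*for a vector polynomial $Q$ of degree at most $\ell=\lfloor t\rfloor$.*

*Proof.* Take $R$ small. For $|x|<R$ and $r\le R$, (3) gives
$$|\nabla^jD_r(z+x)|\le C_jr^{\alpha-j}(r+|x|)^s.$$
Let $q_r$ be the Taylor polynomial of degree $\ell$ of $D_r(z+\cdot)$ at $0$. Its coefficients of degree $j\le\ell$ are $O(r^{t-j})$, so $\sum_rq_r$ converges to a polynomial.

Use Taylor's theorem when $r\ge|x|$, and bound $D_r$ and $q_r$ separately when $r<|x|$. This gives
$$|D_r(z+x)-q_r(x)|\le
\begin{cases}
Cr^{t-\ell-1}|x|^{\ell+1},& r\ge|x|,\\
Cr^\alpha|x|^s+Cr^{t-\ell}|x|^\ell,& r<|x|.
\end{cases}$$
Since $\ell<t<\ell+1$, these bounds sum to $O(|x|^t)$. The remaining term $\eta_R*F$ in (5) is smooth, and we add its Taylor polynomial of degree $\ell$. ∎

**The leading term.** Let $z\in\mathcal S$, and put
$$\sigma=\sup\{s\ge0:\ F(z+x)=O(|x|^s)\}.$$
By (7), $F(z)=0$, so $\sigma\ge\alpha$. Also $\sigma<\infty$, because $F(z+x)=O(|x|^s)$ implies $u(z+x)=O(|x|^{s+1})$.

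Apply Lemma 4 with some $s\in(\sigma-\alpha,\sigma)$ such that $s+\alpha\notin\mathbb Z$. The resulting polynomial is nonzero, since $s+\alpha>\sigma$. Let $Q_z$ be its lowest nonzero homogeneous part, of degree $k$. Then $F(z+x)=Q_z(x)+o(|x|^k)$, and $k\ge1$. Lemma 4 with $s=k$ improves the error to $O(|x|^{k+\alpha})$.

As $r\to0$, the divergence-free fields $r^{-k}F(z+r\,\cdot)$ converge to $Q_z$ in $L^\infty_{\rm loc}$. By (2), so do the gradient fields $r^{-k}(\nabla v_z)(z+r\,\cdot)$. Hence $Q_z=\nabla P_z$ for a nonzero homogeneous harmonic polynomial $P_z$ of degree $d=k+1\ge2$, and
$$F(x)=\nabla P_z(x-z)+O(|x-z|^{d-1+\alpha}). \tag{8}$$

**The strata.** We use Han's stratification [7] and a Whitney extension argument familiar from the obstacle problem [8].

The map $T_z:\xi\mapsto(\nabla^{d-1}P_z)(\xi)$ is linear, and $T_z\xi=\nabla^{d-1}(\partial_\xi P_z)$. Its kernel is therefore $\{\xi:\partial_\xi P_z\equiv0\}$. This kernel has dimension at most $n-2$, because a harmonic function of one variable is affine. So the sets
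$$\mathcal M^j=\{z\in\mathcal S:\dim\ker T_z=j\},\qquad 0\le j\le n-2,$$
cover $\mathcal S$.

Write $\mathcal S$ as a countable union of sets $E$, each of which has the following properties for some integers $d,N$:

- $\operatorname{diam}E<1/(2N)$;
- for every $z\in E$, we have $\deg P_z=d$, and (8) holds with constant $N$ on $B_{1/N}(z)\subset B_1$.

Let $y,z\in E$ and $h=|y-z|>0$. By (8), the polynomial $\nabla P_z(x-z)-\nabla P_y(x-y)$ is bounded by $Ch^{d-1+\alpha}$ on $B_h(y)$, with $C=C(n,d,N)$. Scaling and equivalence of norms on polynomials of degree at most $d-1$ bound its $i$-th derivatives at $y$ by $Ch^{d-1+\alpha-i}$. Taking $i=d-2$ and $i=d-1$ gives
$$|T_z(y-z)|\le C|y-z|^{1+\alpha},\qquad |T_z-T_y|\le C|y-z|^\alpha. \tag{9}$$

The map $z\mapsto T_z$ and these bounds extend by continuity to $\overline E$. Whitney's extension theorem [9, Chapter VI, Theorem 4] says that, for linear maps satisfying (9) on a compact set, there is a vector-valued $G\in C^{1,\alpha}(\mathbb R^n)$ with $G(z)=0$ and $DG(z)=T_z$ on that set.

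At $z\in E\cap\mathcal M^j$, some $n-j$ components of $G$ have independent gradients. By the implicit function theorem, their common zero set near $z$ is a $j$-dimensional $C^{1,\alpha}$ manifold. It contains all points of $E$ near $z$. Countably many such neighbourhoods cover $E\cap\mathcal M^j$, which proves the theorem. ∎

## 6. Two remarks

**Arbitrary dependence on $u$.** The proofs use only (1), (2) and the fact that $A$ is a scalar in $[\lambda,\lambda^{-1}]$. Both theorems therefore hold for every Borel function $A(x,t)\in[\lambda,\lambda^{-1}]$ with $[A(\cdot,t)]_\alpha\le\omega$ for all $t$. One takes
$$v_z(x)=\int_0^{u(x)}A(z,t)\,dt.$$
The chain rule $\nabla\int_0^ub(t)\,dt=b(u)\nabla u$ holds for bounded continuous $b$ and is preserved under bounded pointwise limits. So it holds for all bounded Borel $b$, and (2) follows. This includes the corollary in [1] on coefficients $a_\pm(x,u)$.

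**The radius in Theorem 1(ii) must depend on $\tau$.** In the unit disc, take $a_\pm=1$, $f=0$ and
$$u(w)=\operatorname{Im}\left[\Big(\frac{w-t}{1-tw}\Big)^2\right],\qquad 0<t<1.$$
Then $|u|\le1$, and two nodal curves cross at $t$. Along the nodal segment $[t,1]$, the value of $|\nabla u|$ runs from $0$ to $2(1+t)/(1-t)>1$. So a point $z$ with $\delta(z)=1$ lies within distance $1-t$ of the crossing, and $1-t$ can be arbitrarily small.
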